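\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{bigcor}[bigtheo]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dth}{\partial_\theta}

\title{\textbf{On the number of solutions of the large cross-diffusion limit\\ of the Shigesada--Kawasaki--Teramoto system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of increasing solutions of the nonlocal boundary value problem that Lou and Ni obtained as the large cross-diffusion limit of the Shigesada--Kawasaki--Teramoto system on an interval. Parametrized by their height, these solutions form a bifurcation curve which is monotone, unimodal or S-shaped, and we find the parameters for which each shape occurs. Let $B$ and $C$ be the usual ratios of the competition coefficients. We prove the conjecture that there is at most one solution when $1\leqslant C/B\leqslant 7/3$, and this range is sharp. There are never more than three solutions, and three occur for some parameters exactly when $C/B$ exceeds an explicit algebraic number $\gamma_*\approx2.7878$. The proof bounds the number of critical points of a quotient of elliptic integrals along a family of orbits of constant period.
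\end{abstract}

\section{Introduction and main result}

The stationary Shigesada--Kawasaki--Teramoto (SKT) system
\begin{equation}\label{SKT}
\bigl((d_1+\alpha v)u\bigr)''+u(a_1-b_1u-c_1v)=0,\qquad d_2v''+v(a_2-b_2u-c_2v)=0,
\end{equation}
with Neumann conditions on $(0,1)$ and positive coefficients, describes two competing species, the first of which avoids the second. The model was proposed in \cite{SKT} to explain spatial segregation, and its steady states were studied systematically by Lou and Ni \cite{LN1,LN2}. They showed that, for generic coefficients, nonconstant solutions have two possible behaviours as the cross-diffusion $\alpha$ tends to infinity. Either $v$ tends to zero, or $(u,v)$ tends to $(\tau/v,v)$, where the function $v>0$ and the constant $\tau>0$ solve the \emph{limiting system}
\begin{gather}
d_2v''+v(a_2-c_2v)-b_2\tau=0,\qquad v'(0)=v'(1)=0,\label{ode}\\
\int_0^1\frac1v\Bigl(a_1-b_1\frac{\tau}{v}-c_1v\Bigr)dx=0.\label{con}
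\end{gather}
This system underlies the construction and the stability analysis of segregated states of \eqref{SKT}, for small $d_2$ in \cite{KW,WX} and for $d_2$ near $a_2/\pi^2$ in \cite{LNY2,NWX}. We refer to \cite{KuWu} for a recent account.

Every nonconstant solution is obtained by reflection and rescaling from an increasing one, so we only consider solutions with $v'>0$ on $(0,1)$. We call $h=v(1)-v(0)$ the \emph{height} of the solution, and we set $A=a_1/a_2$, $B=b_1/b_2$ and $C=c_1/c_2$. Lou, Ni and Yotsutani \cite{LNY1} represented these solutions by elliptic functions and gave sufficient conditions for existence and for nonexistence. In particular, for $B<C$ they proved that there is a solution whenever
\begin{equation}\label{range}
\max\Bigl\{0,\frac{B+C-2A}{C-B}\Bigr\}\frac{a_2}{\pi^2}<d_2<\frac{a_2}{\pi^2}.
\end{equation}
The number of solutions was left open. Numerical work by Yotsutani and his collaborators \cite{MSY,Y1,Y2} led to conjectures for $B<C$, which we paraphrase as follows.
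\begin{enumerate}[(C1)]
\item The solution is unique whenever \eqref{range} holds.
\item If $C\leqslant 7B/3$, then there is a solution only if \eqref{range} holds, and it is unique.
\item If $C>7B/3$, then there is an open set of parameters with exactly two solutions.
\end{enumerate}
As far as we know, these statements have not been proved, and no upper bound for the number of solutions has been given.

We describe the bifurcation diagram for all positive values of the coefficients, with $A$ as the bifurcation parameter. Put
\[
t:=\frac{a_2}{\pi^2d_2},\qquad \gamma:=\frac CB,\qquad A_0:=\frac{B+C}{2}+\frac{B-C}{2t},\qquad \Pi:=48-(\gamma-1)(t-1)(13-t).
\]
Let $t_*\approx10.0251$ be the only positive root of $5t^3-7t^2-289t-1437$, and let
\[
\gamma_*:=1+\frac{48}{(t_*-1)(13-t_*)}\approx2.7878.
\]

\begin{bigtheo}\label{main}
If $t\leqslant1$, then \eqref{ode}--\eqref{con} has no increasing solution. If $t>1$, then there is an analytic function $\cA$ on an interval $(0,h_M)$, independent of $a_1$, with $\cA(0^+)=A_0$ and $\cA(h_M^-)=+\infty$, such that the increasing solutions correspond bijectively, through their height, to the roots of $\cA(h)=A$. Moreover, there is a strictly increasing analytic function $\gamma_1$ on $(t_*,\infty)$, independent of the coefficients and with $\gamma_1(t_*^+)=\gamma_*$, for which the following holds.
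\begin{enumerate}[$(a)$]
\item If $\Pi<0$, or if $\Pi=0$ and $t_*<t<13$, then $\cA$ has exactly one critical point, a minimum.
\item If $\Pi>0$, $t>t_*$ and $\gamma>\gamma_1(t)$, then $\cA$ has exactly two critical points, a maximum followed by a minimum.
\item In all the remaining cases $\cA$ is strictly increasing.
\end{enumerate}
\end{bigtheo}

\begin{bigcor}\label{cor}
Let $t>1$, and let $N$ be the number of increasing solutions of \eqref{ode}--\eqref{con}. Then $N\leqslant3$, and:
\begin{enumerate}[$(a)$]
\item If $1\leqslant\gamma\leqslant 7/3$, then $N=1$ for $A>A_0$ and $N=0$ for $A\leqslant A_0$. For any other $\gamma>0$, we have $N=2$ on a nonempty open set of pairs $(A,t)$.
\item If $\gamma\leqslant\gamma_*$, then $N\leqslant2$, and $N=1$ for $A>A_0$.
\item If $\gamma>\gamma_*$, then $N=3$ on a nonempty open set of pairs $(A,t)$ with $A>A_0$.
\end{enumerate}
\end{bigcor}

For $B<C$, condition \eqref{range} says that $t>1$ and $A>A_0$. Hence (C2) and (C3) are true, while (C1) is true if, and only if, $C\leqslant\gamma_*B$. The function $\gamma_1$ is not explicit. It is obtained in Section~\ref{s2} from the minimum of a function $K$ that does not depend on $\gamma$.

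In Section~\ref{s2} we write $\cA$ as a quotient of elliptic integrals, see Proposition~\ref{red}. We then state the monotonicity properties of $K$ in Theorem~\ref{tech} and deduce the results above. Section~\ref{s3} contains the proof of Theorem~\ref{tech}. It uses Ramanujan's differential equations to follow the orbits of constant period. The integrals are differentiated and then integrated by parts, a standard technique for Abelian integrals and period functions, see for instance \cite{GV,GMV}. No step is computer-assisted.

\section{Increasing solutions of the limiting system}\label{s2}

We first recall some classical facts, see \cite[Chapter 23]{DLMF} and \cite{Ram}. For $q\in[0,1)$ consider the Eisenstein series
\[
P=1-24\sum_{i\geqslant1}\frac{iq^i}{1-q^i},\qquad Q=1+240\sum_{i\geqslant1}\frac{i^3q^i}{1-q^i},\qquad R=1-504\sum_{i\geqslant1}\frac{i^5q^i}{1-q^i}.
\]
They satisfy $Q^3>R^2$ for $q>0$, and Ramanujan's equations
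\begin{equation}\label{ram}
12\,qP_q=P^2-Q,\qquad 3\,qQ_q=PQ-R,\qquad 2\,qR_q=PR-Q^2.
\end{equation}
Fix $\omega=\pi/\sqrt{12}$. The Weierstrass function with real half-period $\omega$ and imaginary half-period $\omega'$ has invariants $g_2=12Q$ and $g_3=8R$, where $q=\exp(2\pi\sqrt{-1}\,\omega'/\omega)$, and
\begin{equation}\label{four}
\wp(z+\omega')=-P-24\sum_{i\geqslant1}\frac{i\,q^{i/2}}{1-q^i}\cos\frac{i\pi z}{\omega},\qquad z\in\mathbb R.
\end{equation}

Instead of $q$ we use the parameter $\theta:=3Q\in[3,\infty)$. Since $Q_q>0$ on $[0,1)$, the functions $P$ and $R$ are analytic in $\theta$, also at $\theta=3$. \emph{A dot denotes the derivative with respect to $\theta$ at fixed $t$.} We define $y(z):=t+\wp(z+\omega')$ and
\[
p(y):=(y-t)^3-3Q(y-t)-2R=y^3-3ty^2+sy-\rho,
\]
so that $s=3t^2-3Q$ and $\rho=t^3-3Qt+2R$. Then $y_z^2=4p(y)$, and $y$ increases on $[0,\omega]$ from $y_1$ to $y_2$, where $y_1<y_2<y_3$ are the roots of $p$. (For $\theta=3$ we have $y\equiv y_1=y_2=t-1$.) Finally, we write
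\[
\av f:=\frac1\omega\int_0^\omega f\bigl(y(z)\bigr)\,dz,\qquad I_i:=\av{y^{-i}}.
\]
The following reduction is a variant of the elliptic function representation in \cite{LNY1}.

\begin{prop}\label{red}
If $t\leqslant1$, then \eqref{ode} has no positive increasing solution. If $t>1$, then there is $\theta_t\in(3,\infty)$ such that its positive increasing solutions are exactly
\begin{equation}\label{sol}
v(x)=\frac{a_2}{2c_2t}\,y(\omega x),\qquad \tau=\frac{a_2^2\,s}{12\,b_2c_2t^2},\qquad \theta\in(3,\theta_t).
\end{equation}
Furthermore:
\begin{enumerate}[$(a)$]
\item The map $\theta\mapsto h$ is an increasing analytic diffeomorphism from $(3,\theta_t)$ onto an interval $(0,h_M)$.
\item The constraint \eqref{con} is equivalent to $A=BF(\theta)$, where $F:=(sI_2+3\gamma)/(6tI_1)$.
\item $BF(3)=A_0$, and both $I_1$ and $F$ tend to $+\infty$ as $\theta\to\theta_t$.
\end{enumerate}
\end{prop}

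\begin{proof}
The substitution \eqref{sol} turns \eqref{ode} into $y_{zz}=6y^2-12ty+2s$ on $(0,\omega)$. Thus $y_z^2=4(y^3-3ty^2+sy-\rho)$ for some constant $\rho$. For an increasing Neumann solution, $y(0)$ and $y(\omega)$ are simple roots of this cubic, which is positive between them. Hence $y-t=\wp(z+\omega')$ for a rectangular lattice with real half-period $\omega$. Conversely, each such lattice gives an increasing solution. By \eqref{four},
\[
y_1=t-1-24\sum_{i\geqslant1}\frac{i\,q^{i/2}}{1+q^{i/2}},\qquad y_2-y_1=48\sum_{i\text{ odd}}\frac{i\,q^{i/2}}{1-q^i}.
\]
So $y_1$ decreases from $t-1$ to $-\infty$, and $y>0$ exactly when $t>1$ and $\theta$ is less than some $\theta_t$. In that case $s=y_1y_2+y_1y_3+y_2y_3>0$, and so $\tau>0$. The second formula gives $(a)$, and $(b)$ follows by substitution.

At $\theta=3$ we have $y\equiv t-1$ and $s=3(t^2-1)$, which gives $BF(3)=A_0$. At $\theta=\theta_t$ the function $y$ has a double zero at $z=0$, so $I_1\to\infty$ by Fatou's lemma, while $s\to y_2y_3>0$. Since $I_2\geqslant I_1^2$, we get $F>sI_1/(6t)\to\infty$.
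\end{proof}

From now on $t>1$ and $\theta\in[3,\theta_t)$. The averages $I_i$ are analytic in $(\theta,t)$ on this set, see \eqref{contour} below.

\begin{defi}
We set
\begin{equation}\label{defn}
n:=\av{y_z^2/y^3}=4\av{p/y^3}=sI_2+3-6tI_1\geqslant0,\qquad j:=\dot I_1.
\end{equation}
The last expression for $n$ follows by averaging $y_{zz}/y^2$ and integrating by parts. Wherever $j\neq0$ we put
\[
K:=\frac{I_1\dot n}{j}-n.
\]
\end{defi}

With $\mu:=3(\gamma-1)$ we have $F=1+(n+\mu)/(6tI_1)$, and consequently
\begin{equation}\label{Fdot}
6tI_1^2\,\dot F=I_1\dot n-(n+\mu)j=j\,(K-\mu).
\end{equation}
The critical points of $F$ are therefore governed by the function $K$, which does not depend on $\gamma$. Its properties are collected in the next result, whose proof is postponed to Section~\ref{s3}.

\begin{theo}\label{tech}
We have $\dot n>0$. If $t<13$, then $j>0$ on $[3,\theta_t)$. If $t\geqslant13$, then $j$ has a unique zero $\theta_0$, which equals $3$ only for $t=13$, and $j$ has the sign of $\theta-\theta_0$. Moreover:
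\begin{enumerate}[$(a)$]
\item For $t\neq13$, the value of $K$ at $\theta=3$ is $K_0(t):=144/\bigl((t-1)(13-t)\bigr)$. For all $t>1$, $K\to+\infty$ as $\theta\to\theta_t$.
\item If $t\leqslant t_*$, then $\dot K>0$ on $(3,\theta_t)$.
\item If $t>t_*$, then there is $\theta_1(t)\in(3,\theta_t)$, with $j(\theta_1)>0$, such that $\dot K$ has the sign of $\theta-\theta_1$ wherever $j\ne0$.
\item The function $K_1(t):=K(\theta_1(t),t)$ is analytic and strictly increasing on $(t_*,\infty)$, and $K_1(t_*^+)=K_0(t_*)$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $\cA(h)=BF(\theta)$ and $\gamma_1=1+K_1/3$. Note that $\gamma_*=1+K_0(t_*)/3$, and that $\Pi=48(1-\mu/K_0)$ for $t\ne13$. By Proposition~\ref{red} and Theorem~\ref{tech}$(d)$, it only remains to read the sign of $\dot F$ from \eqref{Fdot}.

If $t\leqslant t_*$, then $j>0$ and $K$ increases from $K_0>0$ to $+\infty$. This gives $(a)$ for $\Pi<0$ and $(c)$ for $\Pi\geqslant0$.

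If $t_*<t<13$, then $j>0$, and $K$ decreases from $K_0$ to $K_1>0$ and afterwards increases to $+\infty$. This gives $(a)$ for $\mu\geqslant K_0$, $(b)$ for $K_1<\mu<K_0$, and $(c)$ for $\mu\leqslant K_1$.

Finally let $t\geqslant13$. At $\theta_0$ we have $\dot F>0$, because $\dot n>0$. On $(\theta_0,\theta_t)$ the function $K$ decreases from $+\infty$ to $K_1>0$ and then increases to $+\infty$. So $F$ has there a maximum followed by a minimum if $\mu>K_1$, and is strictly increasing otherwise. On $(3,\theta_0)$, which is nonempty only for $t>13$, we have $j<0$ and $K$ decreases from $K_0<0$ to $-\infty$. So $F$ has there one critical point, a minimum, if $\mu<K_0$ (that is, if $\Pi<0$), and $\dot F>0$ otherwise. The conditions $\mu>K_1$ and $\mu<K_0$ are incompatible, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\cA$ has at most three intervals of monotonicity, so $N\leqslant3$. Case $(b)$ of Theorem~\ref{main} requires $\gamma>\gamma_*$, which proves $(b)$.

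We have $(t-1)(13-t)=36-(t-7)^2$. If $1\leqslant\gamma\leqslant7/3$, then $\Pi\geqslant0$, with equality possible only at $t=7<t_*$, and so $\cA$ is increasing. On the other hand, $\Pi<0$ for $t$ near $7$ if $\gamma>7/3$, and for large $t$ if $\gamma<1$. For such $t$ we have $N=2$ whenever $\min\cA<A<A_0$. This proves $(a)$.

If $\gamma>\gamma_*$, then there is $t_+\in(t_*,13)$ with $K_0(t_+)=\mu$, and $K_1(t_+)<\mu$. For $t$ slightly larger than $t_+$ we have $K_1<\mu<K_0$, so $\cA$ increases, decreases and increases again. Its local maximum exceeds $A_0$, and $N=3$ when $A$ is slightly below that maximum. This proves $(c)$.
\end{proof}

\section{Study of the function $K$}\label{s3}

We begin with some functions of $\theta$ alone, which describe how the cubic $p$ must vary for the period to remain constant. Define
\[
k:=-3\dot P,\quad \xi:=-2\dot R,\quad \chi:=\dot\xi,\quad \kappa:=-4\dot k,\quad \delta:=P+\xi,\quad \Delta:=Q\xi+R,\quad W:=PQ-R.
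\]
By \eqref{ram} we have $W=q\theta_q$, which is positive for $\theta>3$ and vanishes at $\theta=3$. Also $4kW=Q-P^2$ and $\xi W=Q^2-PR$. It follows that
\begin{equation}\label{alg}
\xi=P+4kQ,\qquad 4kR=P\xi-Q,\qquad \Delta W=Q^3-R^2,\qquad \xi^2-Q=4k\Delta.
\end{equation}
The $q$-expansions show that $k>0$, $\xi>0$ and $k(3)=\frac1{10}$. Hence $\xi(3)=\frac75$, $\delta(3)=\Delta(3)=\frac{12}5$, $\Delta>0$ and $\xi>\sqrt Q$.

Differentiating $W=PQ-R$ and $\xi=P+4kQ$ we get $\dot W=\frac5{12}\delta$ and $\chi+Q\kappa=k$. Differentiating the expressions for $\xi W$ and $4kW$, and using \eqref{alg}, we get
\begin{align}
12W\chi&=7Q+2P\xi-5\xi^2=4Q(1-2k\xi)-3(\xi^2-Q),\label{chi}\\
3W\kappa&=3kP+5k\xi-1.\label{kap}
\end{align}
One more differentiation gives
\begin{align}
12W\dot\chi&=\tfrac13(7-2k\xi)-(3P+15\xi)\chi,\label{chid}\\
12W\dot\kappa&=4k(5\chi-k)-(8P+10\xi)\kappa.\label{kapd}
\end{align}
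Setting $\theta=3$ in these two equations yields $\chi(3)=\frac7{75}$ and $\kappa(3)=\frac1{150}$.

\begin{lem}\label{one}
The following hold on $[3,\infty)$, where $r:=\kappa/\chi$.
\begin{enumerate}[$(a)$]
\item $k/3<\chi<k\leqslant\frac1{10}$, $\kappa>0$ and $2k\xi<1$.
\item $\dot r\leqslant0$ and $\dot\chi\leqslant0$. In particular $r\leqslant\frac1{14}$.
\item $\Delta\leqslant\frac{12}5\leqslant\delta$ and $\delta\dot\Delta=\Delta\bigl(\chi-\frac73k\bigr)<0$.
\item $r<10k^2$.
\item $k\delta<\frac13$ and $k\delta<1-2k\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ By \eqref{chi}, $2k\xi<1$ wherever $\chi>0$. The function $f=3\chi-k$ is positive at $\theta=3$. At a first zero of $f$, \eqref{kap} and \eqref{chid} would give $12W\dot f=6-12k\xi>0$, which is impossible. So $\chi>k/3$. At a first zero of $\kappa$, \eqref{kapd} would give $\dot\kappa>0$, which is again impossible. Hence $k$ decreases, and $\chi=k-Q\kappa<k$.

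$(b)$ From \eqref{chid}, \eqref{kapd}, $\xi-P=4kQ$ and $\chi+Q\kappa=k$ we obtain
\begin{equation}\label{rd}
G:=12W\chi\dot r=16k^2-\tfrac13r(7-2k\xi).
\end{equation}
Since $\dot k=-r\chi/4$, differentiating the right-hand side gives
\[
\dot G=-\tfrac13(7-2k\xi)\dot r-r\chi\bigl(\tfrac{22}3k+\tfrac16\xi r\bigr).
\]
Thus $\dot G<0$ wherever $G>0$. As $G(3)=0$, it follows that $G\leqslant0$. Similarly, $\tilde G:=12W\dot\chi$ vanishes at $\theta=3$, and by \eqref{chid}
\[
\dth\tilde G=-(3P+15\xi)\dot\chi-\chi\bigl(15\chi-\tfrac13k-\tfrac16\xi r\bigr).
\]
By $(a)$, $\delta=P+\xi$ is increasing, so $3P+15\xi>0$. We have $Qr=k/\chi-1<2$. Also $7P\leqslant7\leqslant5\xi$, which by \eqref{alg} means $\xi\leqslant14kQ$. Therefore $\frac16\xi r<\frac{14}3k<15\chi-\frac13k$, and we conclude as before that $\tilde G\leqslant0$.

$(c)$ By \eqref{ram}, $q(Q^3-R^2)_q=P(Q^3-R^2)$. Hence $12W\dot\Delta=(12P-5\delta)\Delta=(7P-5\xi)\Delta$. By \eqref{chi},
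\[
(7P-5\xi)\delta=12W\chi-7(Q-P^2)=12W\bigl(\chi-\tfrac73k\bigr),
\]
which gives the formula for $\dot\Delta$. So $\Delta$ decreases and $\delta$ increases, both from $\frac{12}5$.

$(d)$ Put $X=k\xi$ and $g=r/k^2$, so that $g(3)=\frac{50}7<10$. By \eqref{rd},
\[
12W\chi\dot g=16-\tfrac13g(7-2X)+6Wk\chi^2g^2.
\]
Since $Q\chi-\frac16\xi=\dot\Delta<0$, \eqref{chi} gives $6Wk\chi^2<2kQ\chi(1-2X)<\frac13X(1-2X)$. At a point where $g=10$ we thus have $12W\chi\dot g<-\frac43-\frac{200}3\bigl(X-\frac3{10}\bigr)^2<0$. So $g$ never reaches $10$.

$(e)$ By \eqref{alg}, $k\delta=2X(1-2X)+16k^3\Delta\leqslant\frac14+\frac{16}{1000}\cdot\frac{12}5<\frac13$. Next, \eqref{chi} gives $\delta^2-6(\xi^2-Q)=4W(3\chi-k)\geqslant0$. Hence
\[
4Q(1-2k\xi-k\delta)=4Q-(\xi-P)(3\xi+P)=\delta^2-4(\xi^2-Q)>0.\qedhere
\]
\end{proof}

We now turn to the averages. Define
\[
w:=t+\xi,\qquad \phi(y):=w-y,\qquad \eta:=\tfrac13(1+2kt),\qquad D_i:=\av{\phi\,y^{-i}}=wI_i-I_{i-1}.
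\]
Then $\dot p=\phi$, $\dot\rho=-w$, $\dot s=-1$, $\dot w=\chi$ and $D_0=\delta$. The critical points of $p$ are $t\pm\sqrt Q$, and its roots lie in $[t-2\sqrt Q,t+2\sqrt Q]$. Therefore
\begin{equation}\label{roots}
t-2\xi<y_1\leqslant y\leqslant y_2<t+\sqrt Q<w.
\end{equation}
In particular $D_i>0$ and $wD_{i+1}>D_i$. Since $y_1+y_2+y_3=3t$, we have $\frac12(y_2+y_3)<w$, and the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\rho\leqslant t^3,\qquad 3\rho\leqslant ts,\qquad \rho<y_1w^2.
\end{equation}

Let $f$ be a Laurent polynomial in $y$, whose coefficients may depend on $\theta$. Take a suitably oriented loop around $[y_1,y_2]$ that leaves $0$ and $y_3$ outside. Then
\begin{equation}\label{contour}
\av f=\frac1{4\omega}\oint f\,p^{-1/2}dy,\qquad
\dth\av f=\av{\dot f}+\Lambda(f),\quad\text{where }\ \Lambda(f):=-\frac1{8\omega}\oint\phi f\,p^{-3/2}dy.
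\end{equation}
With a prime denoting $d/dy$, we have
\begin{equation}\label{rules}
\Lambda(pf)=-\tfrac12\av{\phi f},\qquad \Lambda(p'f)=-\av{(\phi f)'},
\end{equation}
the second identity by integration by parts. Since $\av1=1$ and $\av y=t-P$, we also have $\Lambda(1)=0$ and $\Lambda(y)=k/3$. Moreover $\Lambda(1/y)=j$. We write $\Lambda_i:=\Lambda(\phi\,y^{-i})$, so that $\dot D_i=\chi I_i+\Lambda_i$, $\Lambda_0=-k/3$ and $\Lambda_1=wj$.

\begin{lem}\label{ids}
The following identities hold:
\begin{gather}
\dot n=2D_3,\qquad 4\rho I_3=3n-8+12tI_1,\label{i1}\\
sj=wI_2-k,\qquad 2\rho j=wI_1-\eta,\label{i2}\\
s\Lambda_2=2wD_3+6twj+k,\qquad 2\rho\Lambda_3=5wD_3-D_2+6twj+\tfrac43k.\label{i3}
\end{gather}
Consequently
\begin{equation}\label{LM}
L:=2\rho\,\dth j-3wj=\chi\bigl(I_1+\tfrac16tr\bigr),\qquad M:=2\rho\ddot n-3w\dot n=4\chi\rho I_3+M_0,
\end{equation}
where $M_0:=4wD_3-2D_2+\frac83k+12twj$.
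\end{lem}

\begin{proof}
We have $\dot n=4D_3+4\Lambda(p/y^3)=2D_3$. The second identity in \eqref{i1} follows by expanding $n=4\av{p/y^3}$ and eliminating $sI_2$ with \eqref{defn}.

The second rule in \eqref{rules}, applied to $f=1$, $f=1/y$ and $f=\phi/y^2$, gives respectively $\Lambda(y^2)=\eta$, the first identity in \eqref{i2} and the first identity in \eqref{i3}. Here we use that $(\phi/y)'=-w/y^2$. The first rule with $f=1/y$ gives $\eta-tk-\rho j=-\frac12(wI_1-1)$, which is the second identity in \eqref{i2}. Next, multiply $\rho=-p+yp'-2y^3+3ty^2$ by $\phi/y^3$ and apply $\Lambda$. This gives
\[
\rho\Lambda_3=\tfrac12(wD_3-D_2)+2wD_3+\tfrac23k+3twj,
\]
which completes \eqref{i3}. Finally, the formula for $L$ is the derivative of $2\rho j=wI_1-\eta$, and the formula for $M$ follows from $\ddot n=2(\chi I_3+\Lambda_3)$.
\end{proof}

The sign of $\dot K$ is determined by the function
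\begin{equation}\label{U}
U:=\dot nL-jM=2\rho\,(\dot n\,\dth j-j\ddot n),\qquad\text{since}\qquad \dot K=-\frac{I_1U}{2\rho j^2}.
\end{equation}

\begin{lem}\label{start}
At $\theta=3$ we have $n=0$,
\[
j=\frac{13-t}{30(t-1)^3},\qquad \dot n=\frac{24}{5(t-1)^3},\qquad U=\frac{(t+2)(5t^3-7t^2-289t-1437)}{375\,(t-1)^6}.
\]
\end{lem}

\begin{proof}
Put $\nu=1/(t-1)$. At $\theta=3$ we have $I_i=\nu^i$, $D_i=\frac{12}5\nu^i$, $s=3(t^2-1)$, $\rho=(t-1)^2(t+2)$ and $w=t+\frac75$. Lemma~\ref{ids} then gives $j$ and $\dot n$, as well as
\[
L=\frac{1+\nu+84\nu^2}{900\,\nu},\qquad M=\tfrac6{25}\bigl(1+19\nu+84\nu^2+144\nu^3\bigr).
\]
Hence $375\,U=\nu^2(1+3\nu)(5+8\nu-288\nu^2-1728\nu^3)$, which is the stated formula.
\end{proof}

The next result bounds the number of critical points of $K$.

\begin{prop}\label{zero}
At any point of $[3,\theta_t)$ where $U=0$ we have $j>0$ and $\dot U<0$.
\end{prop}

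\begin{proof}
We first show that $M>0$ everywhere. By $\chi>k/3$ and \eqref{i1},
\[
M>kn+4t(kI_1+3wj)+4wD_3-2D_2>4t(kI_1+3wj).
\]
By \eqref{roots} we have $sI_1>3(t-\sqrt Q)$ and $w^2I_2>1$. So \eqref{i2} yields
\[
s(kI_1+3wj)=ksI_1+3w^2I_2-3kw>3\bigl(1-k\xi-k\sqrt Q\bigr)>3(1-2k\xi)>0.
\]
Thus $M>0$. As $\dot n>0$ and $L>0$, the equality $U=0$ forces $j>0$, and hence $M_0>0$.

We claim that $\dot M_0>0$ at such a point. We have
\[
\dot M_0=\chi\bigl(4D_3+4wI_3-2I_2+12tj\bigr)+\bigl(4w\Lambda_3-2\Lambda_2\bigr)+\bigl(12tw\,\dth j-\tfrac23\kappa\bigr).
\]
The first bracket is positive because $wI_3>I_2$. By \eqref{i3}, $2\rho\Lambda_3>s\Lambda_2>0$, and $ws>3\rho$ by \eqref{amgm}. So the second bracket is positive. By \eqref{LM}, $2\rho\,\dth j>L>\frac16t\kappa$. Hence $12tw\,\dth j>t^2w\kappa/\rho>\kappa$, and the third bracket is positive too. This proves the claim.

Using the claim, Lemma~\ref{one}$(b)$ and \eqref{i1}, we get
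\[
\dth(L/\chi)\leqslant j,\qquad \dth(M/\chi)=\dth(4\rho I_3)+\dth(M_0/\chi)>3\dot n+12tj.
\]
Finally, $\ddot nL-M\,\dth j=3wU/(2\rho)=0$. Therefore
\[
\dot U/\chi=\dth(U/\chi)=\dot n\,\dth(L/\chi)-j\,\dth(M/\chi)<-2j\dot n<0.\qedhere
\]
\end{proof}

It remains to control how the critical value of $K$ depends on $t$. This is the step that makes the thresholds $7/3$ and $\gamma_*$ global.

\begin{prop}\label{cusp}
If $t>10$ and $U(\theta,t)=0$, then $\partial_tK(\theta,t)>0$.
\end{prop}

\begin{proof}
By Proposition~\ref{zero} we have $j>0$ at this point. Put $\beta:=\dot n/j$, so that $K=\beta I_1-n$. We proceed in three steps.

\medskip\noindent\emph{Step 1: a formula for $\partial_tK$.} Consider the vector field
\[
\cE:=2t\,\partial_t+\frac{2ts-6\rho}{w}\,\dth .
\]
Since $y=t+\wp(z+\omega')$, we have $\partial_tI_i=-iI_{i+1}$, and so $\partial_tn=12tI_2-2sI_3-6I_1$. By \eqref{i2}, $\cE I_1=-3I_1+1/w$. By \eqref{i1} and \eqref{defn},
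\[
\cE n=\Bigl(24t^2-\frac{4ts-12\rho}{w}\Bigr)I_2-12tI_1-12\rho I_3=-n+\Bigl(24t^2-8s-\frac{4ts-12\rho}{w}\Bigr)I_2=-n+\frac{24\Delta}{w}I_2 .
\]
In the last equality we used $24t^2-8s=24Q$ and $4ts-12\rho=24(Qt-R)$.

The commutator of $\dth$ and $\cE$ is a multiple of $\dth$, and $\dot n-\beta j=0$. Hence $j\,\cE\beta=\dth(\cE n)-\beta\,\dth(\cE I_1)$. At our point $\dot K=0$, so $2t\,\partial_tK=\cE K=I_1\cE\beta+\beta\,\cE I_1-\cE n$. Therefore
\begin{align*}
2tj\,\partial_tK&=I_1^2\Bigl(\dth\frac{\cE n}{I_1}-\beta\,\dth\frac{\cE I_1}{I_1}\Bigr)\\
&=nj+\frac{24\Delta}{w}\bigl(I_1\dot I_2-jI_2\bigr)+\frac{\beta\chi I_1}{w^2}-\frac{\dot nD_1}{w}-\frac{24}{w}\Bigl(\frac{\Delta\chi}{w}-\dot\Delta\Bigr)I_1I_2 .
\end{align*}
The first two terms are nonnegative. Indeed, \eqref{defn} gives $s\dot I_2=\dot n+I_2+6tj>2wI_3-I_2>wI_3$, and so $sI_1\dot I_2>wI_1I_3\geqslant wI_2^2>sjI_2$ by the Cauchy--Schwarz inequality and \eqref{i2}. Moreover $w>\delta$, so Lemma~\ref{one}$(c)$ gives $\Delta\chi/w-\dot\Delta\leqslant\frac73k\Delta/\delta\leqslant\frac73k$. Thus
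\begin{equation}\label{Kt}
2tj\,\partial_tK>\frac{\beta\chi I_1}{w^2}-\frac{\dot nD_1}{w}-\frac{56k}{w}I_1I_2 .
\end{equation}

\noindent\emph{Step 2: a lower bound for $\beta$.} Put $Z:=\eta+\frac16twr$. The equation $U=0$ reads $\beta L=M$. By \eqref{LM} and \eqref{i2} this is
\[
\beta\chi Z+2\rho\chi\dot n=4w\chi\rho I_3+wM_0 .
\]
Since $\dot n<2wI_3$, we get $\beta\chi Z>wM_0$. Using $D_2=wI_2-I_1$ and $wI_2=k+sj$, we can write
\[
M_0=2w(\dot n+I_2)+\bigl(2I_1-\tfrac43k\bigr)+(12tw-4s)j .
\]
The last two terms are positive, because $wI_1>\eta>\frac23kw$ and $s<3t^2$. Hence
\begin{equation}\label{beta}
\beta\chi Z>2w^2(\dot n+I_2).
\end{equation}
In view of \eqref{Kt}, \eqref{beta} and $wI_1=1+D_1$, it suffices to prove that
\begin{equation}\label{goal}
ZD_1\leqslant2(1+D_1)\qquad\text{and}\qquad 28kZ\leqslant w .
\end{equation}

\noindent\emph{Step 3: proof of \eqref{goal}.} Put $\lambda:=kt$. By Lemma~\ref{one}$(d)$ and $kw<\lambda+\frac12$,
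\[
Z<\tfrac13(2\lambda+1)+\tfrac53\lambda\bigl(\lambda+\tfrac12\bigr)=\tfrac16(2\lambda+1)(5\lambda+2).
\]
We also have $D_1\leqslant\delta/y_1$ and, by \eqref{i2}, $2\rho j=D_1-\frac23(\lambda-1)$.

Suppose that $\lambda<1$. Then $Z<\frac72$ and $D_1<2\rho j$. By \eqref{beta}, $2w^2j<\chi Z$, so that $D_1<y_1\chi Z<\frac72ky_1$ by \eqref{amgm}. Multiplying the two bounds for $D_1$ gives $D_1^2<\frac72k\delta<\frac76$. So $D_1<\frac43$, and $ZD_1<\frac72D_1<2(1+D_1)$.

Suppose now that $\lambda\geqslant1$. By \eqref{roots} and Lemma~\ref{one}$(e)$, $ky_1>\lambda-2k\xi>\lambda-1+k\delta$. Since $j>0$ and $k\delta<\frac13$, it follows that
\[
\tfrac23(\lambda-1)<D_1<\frac{k\delta}{\lambda-1+k\delta}\leqslant\frac1{3\lambda-2}.
\]
Hence $\lambda<2$ and $D_1/(1+D_1)<1/(3\lambda-1)$. On the other hand $Z<2(3\lambda-1)$, because
\[
(2\lambda+1)(5\lambda+2)-12(3\lambda-1)=(10\lambda-7)(\lambda-2)<0.
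\]
So the first inequality in \eqref{goal} holds in both cases.

For the second one we use $\lambda<2$, $k\leqslant\frac1{10}$, $r\leqslant\frac1{14}$ and $w>10$. These give $\eta/w<\frac23k+\frac1{3w}<\frac1{10}$, and so
\[
\frac{28kZ}{w}=28k\,\frac{\eta}{w}+\frac{14}3\lambda r<\frac7{25}+\frac23<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}]
We have $\dot n=2D_3>0$. By \eqref{LM}, $\dth j>0$ at every zero of $j$. By \eqref{i2} and Proposition~\ref{red}$(c)$, $j>0$ near $\theta_t$. Together with Lemma~\ref{start}, this proves the assertions on $j$ and the formula for $K_0$.

By Proposition~\ref{zero}, $U$ has at most one zero on $[3,\theta_t)$, and it is negative to the right of that zero. So, by \eqref{U}, $K$ is monotone near $\theta_t$. If $K$ were bounded above there, then \eqref{Fdot} would show that $F$ decreases near $\theta_t$ when $\gamma$ is large, contradicting Proposition~\ref{red}$(c)$. This proves $(a)$, and it also shows that $U<0$ near $\theta_t$.

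By Lemma~\ref{start}, $U(3,t)$ has the sign of $t-t_*$. If $t\leqslant t_*$, then $U<0$ on $(3,\theta_t)$, which gives $(b)$. If $t>t_*$, then $U$ has exactly one zero $\theta_1(t)$, and $(c)$ follows from Proposition~\ref{zero} and \eqref{U}.

The zero $\theta_1(t)$ is simple, so it depends analytically on $t$. It tends to $3$ as $t\downarrow t_*$, because $U(\theta,t_*)<0$ for $\theta\in(3,\theta_{t_*})$. Hence $K_1(t_*^+)=K_0(t_*)$. Finally, $t_*>10$, since the cubic defining $t_*$ equals $-27$ at $t=10$. Thus Proposition~\ref{cusp} gives $K_1'(t)=\partial_tK(\theta_1(t),t)>0$, and $(d)$ follows.
\end{proof}

\begin{obs}
A nonconstant solution of \eqref{ode}--\eqref{con} with $l$ intervals of monotonicity is obtained from an increasing solution of the problem with diffusion $l^2d_2$, and each of the latter gives two such solutions. So, writing $N(t)$ for the number in Corollary~\ref{cor}, the limiting system has exactly $2\sum_{1\leqslant l<\sqrt t}N(t/l^2)$ nonconstant solutions. We have not studied their stability.
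\end{obs}

\end{document}
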